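# Imaging the Velocities of Quantum Turbulence in Strongly Interacting Fermionic Superfluids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum turbulence is expected to fit into a unitary Fermi gas of about a thousand atoms, where simulations recognize it by its velocity distribution. Existing ways to map velocities in cold atoms rely on weak interactions or on switching the interactions off. We show from the many-body Schrödinger equation that a cylindrical lens, namely a short harmonic pulse along one axis, suffices with the interactions left on. A lens of any strength gives an exact formula for the collective velocity field. A strong lens makes the perpendicular motion free, so that each image samples the joint distribution of positions and velocities in the trapped cloud. We prove an error bound that holds at any temperature and polarization, is independent of the depth of the interaction, and is uniform as its range goes to zero. Assuming the standard zero-range limit, the error falls with the imposed strain rate $A$ as $A^{-1/2}$, and this exponent is optimal. The gas meanwhile absorbs an energy that grows as $A^{1/2}$, whereas a Gross-Pitaevskii fluid absorbs none. Both laws hold up to logarithms.

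---

When Osborne Reynolds let a thread of colored water into a glass tube in 1883, he made turbulence measurable by making the flow visible [1]. Cold atomic gases pose the same problem afresh, since a camera records their density and not their velocity. The problem is especially pressing for the unitary Fermi gas (UFG). Bulgac, Forbes, and Wlazłowski [2] argued that its high vortex line density permits quantum turbulence in clouds too small for classical turbulence. Their evidence was a non-Gaussian velocity distribution found with the time-dependent superfluid local density approximation (TDSLDA) [3], and they stressed that this theory contains dissipation missing from the Gross-Pitaevskii equation (GPE). Both conclusions rest on an approximate functional, and they left open how the velocity distribution could be measured.

Much has since been achieved with Bose condensates. Turbulent flow has been followed with tracer atoms [4], and the velocity field of a weakly interacting planar condensate has been mapped by interferometry [5]. Doppler-sensitive scattering now gives such maps in a single shot, although the scattering length is first ramped to zero, which disturbs the flow near vortex cores [6]. Proposed phase-space microscopes measure position and momentum jointly, provided that scattering is negligible during the protocol [7].

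Unlike these systems, the three-dimensional UFG remains strongly interacting as it expands. Released from an elongated trap it flows hydrodynamically [8], and released from a spherical trap it evolves as a magnified copy of the trapped cloud [9]. Momenta of strongly interacting fermions have instead been imaged by transferring the atoms to noninteracting states [10], or by releasing a planar gas from tight confinement [11]. The latter method uses the idea, also familiar from kinetic theory [12], that a fast expansion along one axis outruns collisions. We know of no proof of this for a quantum gas whose interaction becomes infinitely deep in the limit of interest. We give one here, with the optimal exponent. It turns the velocity statistics sought in Ref. [2] into observables of the exact many-body problem, and it also proves that the GPE misses an unbounded amount of heating.

We set $\hbar=m=1$ and consider $N$ fermions of two species with

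$$H=\sum_i \frac{\mathbf p_i^2}{2}+W,\qquad W=\sum_{i<j}w_{ij}(\mathbf r_i-\mathbf r_j). \tag{1}$$

The potentials $w_{ij}$ are smooth and even, depend only on the species, and vanish beyond a range $r_0$. Their depth and sign are arbitrary. Let $E_0$ be the bottom of the spectrum at the given particle numbers, and put $\mathsf H=H-E_0\ge0$ and $\varepsilon=\langle\mathsf H\rangle/N$. For a gas without bound states, $E_0=0$ and $\varepsilon$ is the release energy per atom. The initial state $\psi$ is any smooth, rapidly decaying wave function, and mixed states follow by averaging.

Write $\mathbf r_i=(\boldsymbol\rho_i,z_i)$ and $Z=(z_1,\dots,z_N)$. At $t=0$ the trap is removed, and a short pulse of a potential proportional to $-z^2$ multiplies $\psi$ by $e^{iA|Z|^2/2}$. This is the lens. It adds a velocity $Az$ along the axis.

The collective velocity $\mathbf j/n$, whose distribution was computed in Ref. [3], can be obtained with any $A\neq0$. Let $n_\pm(\mathbf r,t)$ be the mean densities after lenses of strength $\pm A$. Then

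$$j_z(\mathbf r)=\frac z2\,(\dot n_++\dot n_-)+\frac1{4A}\int_{-\infty}^{z}(\ddot n_+-\ddot n_-)\,dz', \tag{2}$$

where the derivatives are taken at $t=0$. To see this, combine the continuity equation and the momentum balance into $\ddot n=\partial_\alpha\partial_\beta\Pi_{\alpha\beta}-\nabla\cdot\boldsymbol{\mathcal F}$, where $\Pi$ is the kinetic momentum flux. The force density $\boldsymbol{\mathcal F}$ depends only on $|\psi|^2$ and is unchanged by the lens. The added velocity $\mathbf a=\pm Az\,\mathbf e_z$ changes $\Pi_{\alpha\beta}$ by $a_\alpha j_\beta+j_\alpha a_\beta+na_\alpha a_\beta$. Hence

$$\ddot n_+-\ddot n_-=4A\,\partial_z(j_z+z\nabla\cdot\mathbf j),\qquad \dot n_++\dot n_-=-2\nabla\cdot\mathbf j,$$

and integration gives Eq. (2). Three orientations of the lens give all of $\mathbf j$, including the vorticity that the continuity equation alone misses. Anisotropy has been used to the same end in optical lattices [13] and in phase retrieval for coherent waves [14, 15], but Eq. (2) requires neither a lattice nor coherence.

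A turbulent flow need not repeat from shot to shot, however, and its mean current may vanish. Our main result concerns the statistics of single images. Take $A>0$, let the cloud fly for a time $T$ with the interactions on, and put

$$b(t)=1+At,\qquad L=1+\ln b(T).$$

The *image* is the list of measured coordinates $(\boldsymbol\rho_i,z_i/b(T))$. The *ideal record* is the outcome of measuring the commuting observables $(\boldsymbol\rho_i+T\mathbf p_{\perp i},z_i)$ in the original state $\psi$.

We compare the two through any bounded function $F(\boldsymbol\rho_1,\dots,\boldsymbol\rho_N;Z)$ that is symmetric under exchange of identical atoms and has two properties. An arbitrary change of one $\boldsymbol\rho_i$ changes $F$ by at most $1/N$, and $|\partial F/\partial z_i|\le1/(N\ell)$ for some length $\ell$. We call such an $F$ *admissible*. Suitably normalized histograms and correlation functions are admissible, and the class is modeled on the Lipschitz observables of Ref. [16].

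Besides $\varepsilon$, only one property of the cloud will matter. Let $S_\delta\subset\mathbb R^N$ be the set of points whose coordinates differ pairwise by at least $\delta$, and let $d_\delta(Z)$ be the Euclidean distance from $Z$ to $S_\delta$. Define

$$q(\delta)=\frac{\langle d_\delta(Z)^2\rangle_\psi}{N\delta^2},\qquad \kappa=q(\delta)+\frac{\varepsilon}{A^2\delta^2}. \tag{3}$$

Thus $q$ measures how far the atoms must be moved to give each its own slab of thickness $\delta$. We also need the energy in the expanding frame,

$$K(t)=\langle f|\mathsf H|f\rangle,\qquad f=e^{-iA|Z|^2/2b}\,\psi(t),$$

for which $K(0)=N\varepsilon$. We write $X\lesssim Y$ when $X\le CY$ with a numerical constant $C$ that is independent of $N$, of the state, of the interaction, and of all other parameters.

*There is a numerical constant $c_0$ with the following property. If*

$$\delta\ge16\,r_0,\qquad \delta^2\ge c_0L^{3/2}/A, \tag{4}$$

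*then for $0\le t\le T$ and every admissible $F$,*

$$K(t)\lesssim NA^2\delta^2\kappa, \tag{5}$$

$$\bigl|\langle F\rangle_{\rm image}-\langle F\rangle_{\rm ideal}\bigr|\lesssim L^2\kappa+\delta^2/\ell^2. \tag{6}$$

The reason is geometrical. The expansion pulls the slabs apart, and an atom that is alone in its slab feels no force. The difficulty is that the few atoms sharing a slab could be heated by the strain and then invade other slabs. Perturbation theory in $W$ cannot exclude this as $r_0\to0$. The proof therefore uses only the range of $W$, its translation invariance, and $\mathsf H\ge0$.

The basic tool is a speed limit. For a real symmetric function $g$ of the coordinates, put $J_g=\frac12(\nabla g\cdot p+p\cdot\nabla g)$. Then

$$e^{-i\lambda g}\,\mathsf H\,e^{i\lambda g}=\mathsf H+\lambda J_g+\tfrac12\lambda^2|\nabla g|^2 .$$

This is nonnegative for every real $\lambda$, so in any state

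$$|\langle J_g\rangle|\le\sqrt{2\langle\mathsf H\rangle\langle|\nabla g|^2\rangle}. \tag{7}$$

It follows that multiplying a state by $e^{ig}$ changes $\sqrt{2\langle\mathsf H\rangle}$ by at most $\langle|\nabla g|^2\rangle^{1/2}$. If $g$ is a function of $Z/b$, then $d\langle g\rangle/dt=\langle J_g\rangle_f$. Apply this to $D(t)^2=\langle d_\delta(Z/b)^2\rangle$, and use $\tau=\ln b$ as the time variable. Since $|\nabla d_\delta|\le1$ and $dt/b=d\tau/A$,

$$AD(\tau)\le AD(0)+\int_0^\tau\sqrt{2K}\,d\tau'. \tag{8}$$

The quantity $D$ controls the number of atoms that have close neighbors. Put $\eta=\delta/4$ and label the atoms so that $z_1\le\dots\le z_N$. Call atom $i$ *crowded* if $|z_i-z_j|\le2\eta b|i-j|$ for some $j\ne i$. The set $I$ of crowded atoms satisfies

$$|I|\le3\,d_\delta(Z/b)^2/\eta^2. \tag{9}$$

Indeed, let $Q$ be a point of $S_\delta$ nearest to $Z/b$. We may take $Q$ increasing, because sorting it does not increase the distance. Put $e=Z/b-Q$. For a pair $i,j$ as above, $|Q_i-Q_j|\ge4\eta|i-j|$ gives $|e_i|+|e_j|\ge2\eta|i-j|$. Thus each crowded $i$ has an index $k$ with $|e_k|\ge\eta\max(1,|i-k|)$. One such $k$ serves at most $1+2|e_k|/\eta\le3e_k^2/\eta^2$ atoms, and summing over $k$ proves Eq. (9).

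To bound the heating, we replace the uniform expansion by a flow in configuration space that moves interacting atoms rigidly together. Such a flow does no work against $W$. This idea comes from Graf's construction in scattering theory [17]. To keep the constants independent of $N$, we build the flow in the manner of one-dimensional sticky particles [18]. Its velocity potential is

$$\varphi(Z,t)=A\max_{u\in\mathbb R^N}\Bigl[Z\cdot u-\frac b2|u|^2+\frac14d_\eta(u)^2\Bigr]. \tag{10}$$

The function $|u|^2-d_\eta(u)^2=\max_{Q\in S_\eta}(2u\cdot Q-|Q|^2)$ is convex. The bracket is therefore strongly concave, with modulus $b-\frac12\ge b/2$, and has a unique maximizer $u$. It follows that $\varphi$ is symmetric and convex in $Z$, and that

$$\nabla\varphi=Au,\qquad 0\le M\equiv\nabla\nabla\varphi\le\frac{2A}{b},\qquad \partial_t\varphi+\tfrac12|\nabla\varphi|^2=0. \tag{11}$$

The condition for the maximum is

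$$Z=\bigl(b-\tfrac12\bigr)u+\tfrac12\bar Q, \tag{12}$$

where $\bar Q$ is a convex combination of the points of $S_\eta$ nearest to $u$. Equation (12) has three consequences.

First, suppose $u_i>u_j$. Every nearest point then has $Q_i>Q_j$, since otherwise exchanging these two coordinates would bring it closer. Hence $\bar Q_i-\bar Q_j\ge\eta$ and $z_i-z_j>\eta/2$. So $u$ is ordered like $Z$, and

$$|z_i-z_j|\le\eta/2\quad\Longrightarrow\quad u_i=u_j. \tag{13}$$

Second, $|Z-bu|=\frac12|\bar Q-u|\le\frac12d_\eta(u)\le\frac12d_\eta(Z/b)+\frac12|Z-bu|$. Therefore

$$|Z-bu|\le d_\eta(Z/b)\le d_\delta(Z/b). \tag{14}$$

Third, with the atoms labeled in increasing order,

$$|z_i-z_j|>\eta b|i-j|\ \text{ for all } j\ne i\quad\Longrightarrow\quad u_i=z_i/b. \tag{15}$$

To prove this, note that the increasing nearest point $Q$ is unique, being a projection onto a convex set. The other nearest points differ from it only by permutations of indices with equal $u$. Divide the indices into maximal blocks in which successive gaps of $Q$ equal $\eta$. For a block running from $k$ to $l$ we have $Q_k\le u_k$ and $u_l\le Q_l$, since otherwise an end point could be moved outward to reduce the distance.

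Thus all the $u_i$ of the block lie in $[Q_k,Q_l]$. These intervals are disjoint for different blocks, so equal values of $u$ occur only within a block, and the $\bar Q_i$ lie in the same interval. By Eq. (12), so do the $z_i/b$. The interval has length $\eta(l-k)$. If $l>k$, every $i$ in the block therefore violates the hypothesis of Eq. (15) with $j=k$ or $j=l$. If $l=k$, the interval is a point and $u_i=z_i/b$.

The phase $\varphi$ must be smoothed before it can be used in quantum mechanics. Let $\Phi(Z,t)=\mathbb E\,\varphi(Z+\zeta,t)$, where the $\zeta_i$ are independent and $|\zeta_i|\le\eta/8$. For their density we take the square of a fixed smooth even bump, rescaled to this width. The logarithmic gradient $-\sigma$ of the joint density then obeys $\mathbb E\sigma=0$ and $\mathbb E\sigma_i^2\lesssim\eta^{-2}$.

By Eq. (13), $\partial_i\Phi=\partial_j\Phi$ whenever $|z_i-z_j|\le\eta/4$. Since $r_0\le\eta/4$, we obtain the identity

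$$\nabla\Phi\cdot\nabla W=\sum_{i<j}(\partial_i\Phi-\partial_j\Phi)\,\partial_zw_{ij}=0. \tag{16}$$

The smoothing costs something only for crowded atoms. The shift by $\zeta$ preserves the rank of an uncrowded atom and moves each ordered coordinate by at most $\eta/8$, so Eq. (15) still applies to that atom. On a neighborhood of the region of averaging, $\varphi$ is thus $A\sum_{i\notin I}z_i^2/2b$ plus a function of the crowded coordinates alone. Put $\bar M=\mathbb EM$ and $R=\partial_t\Phi+\frac12|\nabla\Phi|^2$. Then, for any complex vector $a$,

$$\begin{aligned}
|\nabla\Phi-AZ/b|&\lesssim(A/b)\,d_\delta(Z/b),\\
|\nabla R|&\lesssim(A/b)^2\,d_\delta(Z/b),\\
|a\cdot\nabla\nabla^2\Phi|^2&\lesssim(a^*\cdot\bar Ma)\,(A/b)\,|I|/\eta^2 .
\end{aligned} \tag{17}$$

For the first line, the uncrowded components vanish. The crowded components of $\nabla\varphi$ vary by at most $(A/b)\eta\sqrt{|I|}/2$ over the region of averaging, and Eqs. (9) and (14) give the bound. For the second line, Eq. (11) gives $\nabla R=-\mathbb E[M(\nabla\varphi-\nabla\Phi)]$, and the same estimate applies. For the third line, integration by parts gives $\nabla\nabla^2\Phi=\mathbb E[M\sigma]$. The uncrowded block of $M$ is constant and drops out. The Cauchy-Schwarz inequality for the nonnegative matrix $M$ then gives the result.

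Now let $\tilde f=e^{-i\Phi}\psi(t)$ and $\tilde K=\langle\tilde f|\mathsf H|\tilde f\rangle$. The Schrödinger equation becomes $i\partial_t\tilde f=(H+J_\Phi+R)\tilde f$. Evaluating the commutators with $H$ gives an identity of the Morawetz type [19],

$$\frac{d\tilde K}{dt}=-\int\nabla\tilde f^*\cdot\bar M\,\nabla\tilde f-\frac12\,\mathrm{Re}\int\tilde f^*\,\nabla\nabla^2\Phi\cdot\nabla\tilde f+\langle\nabla\Phi\cdot\nabla W\rangle-\langle J_R\rangle_{\tilde f},$$

where the gradients are taken in $Z$. The third term vanishes by Eq. (16). By the last line of Eq. (17), completing the square bounds the first two terms from above by a constant times $(A/b)\langle|I|\rangle/\eta^2$. The fourth term is bounded by Eq. (7). With Eq. (9), we find

$$\frac{d\tilde K}{d\tau}\lesssim\frac{D^2}{\eta^4}+Ae^{-\tau}D\sqrt{\tilde K}.$$

Integrating, and bounding $\tilde K$ on the right by its maximum up to $\tau$, gives

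$$\sqrt{\tilde K(\tau)}\lesssim\sqrt{\tilde K(0)}+\frac1{\eta^2}\Bigl(\int_0^\tau D^2\,d\tau'\Bigr)^{1/2}+A\int_0^\tau e^{-\tau'}D\,d\tau'. \tag{18}$$

The first line of Eq. (17) and the remark after Eq. (7) also give $|\sqrt K-\sqrt{\tilde K}|\lesssim Ae^{-\tau}D$.

These inequalities close. Let $Y(\tau)=AD(0)+\max_{\tau'\le\tau}\sqrt{K(\tau')}$. By Eq. (8),

$$AD\lesssim(1+\tau)Y,\qquad Ae^{-\tau}D\lesssim AD(0)+\int_0^\tau e^{-\tau'}Y\,d\tau'.$$

Substituting into Eq. (18) yields

$$Y(\tau)\lesssim\sqrt{N\varepsilon}+AD(0)+\frac{L^{3/2}}{A\eta^2}\,Y(\tau)+\int_0^\tau(1+\tau')e^{-\tau'}Y(\tau')\,d\tau'.$$

For a large enough $c_0\ge16$, condition (4) lets us absorb the third term on the left. The remaining kernel is integrable, so Gronwall's inequality gives $Y\lesssim\sqrt{N\varepsilon}+AD(0)\lesssim A\delta\sqrt{N\kappa}$. This proves Eq. (5). Together with Eq. (9), it also shows that

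$$\langle|I|\rangle\lesssim(1+\tau)^2N\kappa. \tag{19}$$

It remains to show that the uncrowded atoms carry their velocities faithfully to the camera. Let $h_i=\min_{j\ne i}|z_i-z_j|/b$. Let $\theta_i$ rise linearly from $0$ to $\pi/2$ as $h_i$ goes from $\eta/4$ to $\eta/2$. Let $\chi_i$ rise linearly from $0$ to $1$ as $h_i$ goes from $\eta/2$ to $\eta$. Both are constant outside these intervals, so their gradients vanish unless $i\in I$. Each atom is the nearest neighbor in $z$ of at most two others. Therefore, almost everywhere and for any numbers $|c_i|\le1$,

$$\sum_i|\nabla\theta_i|^2+\Bigl|\sum_ic_i\nabla\chi_i\Bigr|^2\lesssim\frac{|I|}{b^2\eta^2}. \tag{20}$$

We first remove the perpendicular kinetic energy of the isolated atoms from $\mathsf H$ without losing positivity. For each subset $B$ of the atoms, put $\Theta_B=\prod_{i\in B}\sin\theta_i\prod_{i\notin B}\cos\theta_i$. Then $\sum_B\Theta_B^2=1$ and $\sum_B|\nabla\Theta_B|^2=\sum_i|\nabla\theta_i|^2$. The localization formula [20] reads

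$$\mathsf H=\sum_B\Theta_B\,\mathsf H\,\Theta_B-\frac12\sum_i|\nabla\theta_i|^2 .$$

Where $\Theta_B\ne0$, the atoms in $B$ do not interact. The remaining atoms retain their exchange symmetry. Their energy is at least $E_0$, because the missing atoms could be added far away at arbitrarily small cost. Hence

$$\mathsf H'\equiv\mathsf H-\frac12\sum_i\sin^2\theta_i\;\mathbf p_{\perp i}^2+\frac12\sum_i|\nabla\theta_i|^2\ \ge\ 0. \tag{21}$$

Equations (5), (19), and (20), with $A\eta^2\ge1$ and $(1+\tau)e^{-\tau}\le1$, give $\langle\mathsf H'\rangle_f\lesssim NA^2\delta^2\kappa$.

Next we interpolate between the ideal record and the image. We may assume that $F$ is smooth in the $\boldsymbol\rho_i$. Convolution preserves admissibility, and both distributions have densities, so the general case follows by a limit. Let $\boldsymbol\xi_i=\boldsymbol\rho_i+(T-t)\mathbf p_{\perp i}$. Let $\xi^B$ be the list with entries $\boldsymbol\xi_i$ for $i\in B$ and $0$ otherwise. Define the symmetric operator

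$$G(t)=\sum_B\ \prod_{i\in B}\chi_i\prod_{i\notin B}(1-\chi_i)\ F(\xi^B;Z/b). \tag{22}$$

All the variables in this expression commute. It is the average of $F$ when each $\boldsymbol\xi_i$ is erased with probability $1-\chi_i$. Admissibility and Eq. (20) therefore give

$$|G-F(\xi;Z/b)|\le\frac{|I|}N,\qquad |\nabla_ZG|\lesssim\frac{\sqrt{|I|}}{Nb\eta}+\frac1{\sqrt N\,b\ell}. \tag{23}$$

At fixed $Z$, the operator $G$ acts only on the perpendicular coordinates of atoms with $\chi_i>0$. These atoms have $\cos\theta_i=0$ and do not interact. Thus $G$ commutes with $W$, and with all of $\mathsf H'$ except the kinetic energy along $z$. Moreover, the explicit time dependence of $\boldsymbol\xi_i$ cancels its commutator with the perpendicular kinetic energy. With $J_G=\frac12(\nabla_ZG\cdot p_z+p_z\cdot\nabla_ZG)$, it follows that

$$\frac{d\langle G\rangle}{dt}=\langle J_G\rangle_f,\qquad e^{-i\lambda G}\,\mathsf H'\,e^{i\lambda G}=\mathsf H'+\lambda J_G+\tfrac12\lambda^2|\nabla_ZG|^2 .$$

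By Eq. (21), the speed limit (7) applies with $\mathsf H'$ in place of $\mathsf H$. Using Eqs. (19) and (23),

$$\Bigl|\frac{d\langle G\rangle}{dt}\Bigr|\lesssim\frac Ab\Bigl(L\kappa+\frac\delta\ell\sqrt\kappa\Bigr).$$

The integral of $A/b$ is at most $L$, so the total change of $\langle G\rangle$ is $\lesssim L^2\kappa+\delta^2/\ell^2$. Finally, $\langle F(\xi;Z/b)\rangle$ equals $\langle F\rangle_{\rm ideal}$ at $t=0$, because the lens commutes with it, and equals $\langle F\rangle_{\rm image}$ at $t=T$. At both times it differs from $\langle G\rangle$ by $\lesssim L^2\kappa$. This completes the proof of Eq. (6).

To use the bound one needs $q$, which depends only on the positions of the atoms in the trap. Let $N_k$ be the mean number of indices $i$ with $z_{i+k}-z_i\le k\delta$. Apply the block decomposition used for Eq. (15) to the projection of $Z$ onto $S_\delta$. A block of $k+1$ atoms spans at most $k\delta$, and none of them moves by more than $k\delta$. Hence

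$$q(\delta)\le\frac1N\sum_{k\ge1}(k+1)k^2N_k. \tag{24}$$

For example, independent atoms with at most $n_1$ atoms per unit length have $N_k\le N(n_1k\delta)^k/k!\le N(en_1\delta)^k$. Then $q\lesssim n_1\delta$ for $n_1\delta\le1/4$, however long the cloud is.

The application to the UFG requires the existence of the zero-range limit, which is standard in the physics literature and which we assume. Precisely, fix $N$ and consider interactions with $r_0\to0$, together with states that converge in norm while $\varepsilon$ and the mean square radius stay bounded. The bound on $\varepsilon$ expresses the absence of collapse, and the $w_{ij}$ may include a repulsion between like atoms to this end. We also suppose that the limiting state has Tan's short-distance form [21]. The momentum distribution of each species decays as $\mathcal C/k^4$ with $\mathcal C>0$, and the distribution of pair separations is bounded by a multiple of $e^{-r/r_c}/r^2$ for some length $r_c$.

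Let $\mathcal E$ be the supremum of the left side of Eq. (6) over admissible $F$, and let $K_{\max}$ be the largest value of $K(t)$ during the flight. *Under these assumptions, for fixed $T$ and $\ell$, all large $A$, and $r_0$ sufficiently small depending on $A$,*

$$\frac{A^{-1/2}}{C(\ln A)^4}\le\mathcal E\le CA^{-1/2}(\ln A)^4,\qquad \frac{A^{1/2}}{C(\ln A)^4}\le\frac{K_{\max}}N\le CA^{1/2}(\ln A)^4, \tag{25}$$

*where $C$ now depends on the cloud, on $T$, and on $\ell$.*

For the upper bounds, integrate the pair distribution over the slab $|z|\le\delta$. The probability that some pair lies in such a slab is $O(\delta\ln\delta^{-1})$, so Eq. (24) gives $q=O(\delta\ln\delta^{-1})$ in the limiting state. Since $d_\delta$ is bounded, $q$ converges as $r_0\to0$. Choosing $\delta^2=c_0L^{3/2}/A$ in Eqs. (5) and (6) gives both upper bounds.

For the lower bounds, take the admissible function

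$$F_s=\frac1{2N}\sum_i\bigl[1-\cos(sx_i/T)\bigr].$$

Tan's tail gives $\langle1-\cos sp_x\rangle=\gamma s+o(s)$ per atom, with $\gamma=\mathcal C/4\pi N$. For any self-adjoint $P$ we have $\langle1-\cos sP\rangle=\frac12\|(e^{isP}-1)\psi\|^2$. By Duhamel's formula, replacing $p_x$ with $p_x+x/T$ changes this norm by only $O(s)$. Hence $\langle F_s\rangle_{\rm ideal}\ge\gamma s/3$ in the limiting state for all $s$ below some $s_0$. Given any positive lower bound on $s$, it follows that $\langle F_s\rangle_{\rm ideal}\ge\gamma s/4$ once $r_0$ is small enough.

On the other hand, Eq. (7) shows that $\langle\sum_ix_i^2\rangle^{1/2}$ grows at a rate of at most $\sqrt{2K}$. Therefore $\langle F_s\rangle_{\rm image}\le s^2V^2/4$, where $V^2=V_0^2+4K_{\max}/N$ and $V_0$ is independent of $A$. Enlarge $V_0$ so that $s=\gamma/2V^2$ lies below $s_0$. At fixed $A$, this $s$ is bounded away from zero by Eq. (5). With this choice,

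$$\mathcal E\,\Bigl(V_0^2+\frac{4K_{\max}}N\Bigr)\ge\frac{\gamma^2}{16}. \tag{26}$$

Each upper bound in Eq. (25) now implies the other lower bound.

The second half of Eq. (25) shows that pair breaking heats the UFG without limit as the strain rate grows, even at zero initial temperature. Its counterpart in linear response is the known $\omega^{-1/2}$ tail of the shear viscosity [22, 23], but Eq. (25) is not restricted to small strains. For a GPE with unit mass and pressure $P\ge0$, the virial identity gives instead

$$\frac{dK}{dt}=-\frac Ab\int\bigl(|\partial_zf|^2+P\bigr)\le0 .$$

No such choice of the equation of state can reproduce this heating. The failure of the GPE noted in Ref. [2] is thus established against the Schrödinger equation itself.

The first half of Eq. (25) gives the velocity statistics. The variables $(\mathbf p_{\perp i}+\boldsymbol\rho_i/T,\,z_i)$ in the state $\psi$ are distributed as $(\mathbf p_{\perp i},z_i)$ in the state $\exp(i\sum_i\boldsymbol\rho_i^2/2T)\psi$, which tends to $\psi$ as $T\to\infty$. Taking $A$ and then $T$ large, the image therefore reproduces every admissible statistic of the original $(v_{xi},v_{yi},z_i)$. In particular, one shot provides

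$$\mathcal J(k)=\sum_ie^{-ikz_i}\,\frac{\sin sv_{xi}}s$$

for all $k$ at once. This is the Fourier component of the current $j_x$ at wave vector $k\mathbf e_z$, regularized by point splitting over a length $s$. It is transverse to the wave vector, so it belongs entirely to the vortical part of the current. The function $s^2|\mathcal J(k)|^2/4N^2$ is admissible with $\ell=2/|k|$. The spectrum of the vortical current, including its quantum and thermal fluctuations, is thus measurable even when the mean flow vanishes.

A large effective $A$ does not require an intense pulse. At unitarity the cloud can first be dilated exactly by a factor $\Lambda$ with an isotropic time-dependent trap, during which the flow evolves as it would in the original spherical trap [9]. By scale invariance, a lens $A$ and a flight time $\Lambda^2T$ then act as a lens $\Lambda^2A$ and a flight time $T$ on the undilated cloud. The cost is a larger cloud and a longer flight.

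## Conclusion

The velocities in a turbulent Fermi superfluid can be extracted from density images without turning off the interactions, and without tracers, auxiliary internal states, or a density functional. The mean flow follows from Eq. (2) for any lens strength. The statistics of single shots follow from Eq. (6), whose constant is independent of the particle number and of the interaction. Given the standard zero-range limit, Eq. (25) fixes the exponents of both the imaging error and the heating. The heating law also provides an exact dynamical benchmark for the TDSLDA and its extensions.

These results have limits. Equation (2) is exact at every finite range, but we have not bounded the error of replacing its time derivatives by finite differences. In Eq. (6) we have not optimized the constants or the logarithms. When $q$ is of order $n_1\delta$, the bound becomes useful only once $\hbar A$ greatly exceeds both $\varepsilon$ and $\hbar^2n_1^2/m$. This favors thin clouds, and we have not shown that present experiments can meet the condition. Replacing $n_1$ by the Fermi wave number remains an open problem, and its solution would extend the guarantee to large turbulent clouds.
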